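\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\kg}{\mathcal{G}}
\newcommand{\ks}{\mathcal{S}}
\newcommand{\kv}{\mathcal{V}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\tO}{\tilde{\mathrm{O}}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Amp}{\mathrm{Amp}}
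\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Counting polarizations]{Counting polarizations of K3 surfaces and hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Up to automorphisms, a compact hyperk\"ahler manifold has only finitely many polarizations of a given degree. We determine their number, with the exact exponent and uniformly in the manifold and the degree. For fixed degree, Picard number $\rho\geq2$, and N\'eron--Severi discriminant $\Delta$, it is zero or $\Delta^{\rho/2-1+o(1)}$. For $\rho\geq4$ we obtain an asymptotic formula. The proof also shows that the number of birational models is bounded in each deformation class with $b_2\geq5$, and equals one if $\rho\geq3$ and $\Delta$ is large. Finally, we answer a question of Huybrechts by constructing polarized K3 surfaces that occur infinitely often in their own twistor family.
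\end{abstract}

\maketitle

This paper is about the number of times a fixed hyperk\"ahler manifold appears in a moduli space of polarized varieties. We begin with what is known.

\subsection{}
For a projective hyperk\"ahler (irreducible holomorphic symplectic) manifold $X$, let $M_d(X)$ be the set of $\Aut(X)$-orbits of ample classes of Beauville--Bogomolov square $d$. Within a deformation class, fixing $d$ amounts to fixing the degree. The main theorem of Huybrechts' paper \cite[Thm.\ 0.1]{Huy} says that $M_d(X)$ is finite. This also follows from the cone conjecture, proved in \cite{Sterk} for K3 surfaces and in \cite{MY,AV2,AV3} in higher dimensions. The same finiteness holds for abelian varieties \cite{NN}, for Calabi--Yau threefolds \cite{Sz}, and, by recent work of Serebrennikov \cite{Ser}, for all klt Calabi--Yau pairs.

These results do not estimate $|M_d(X)|$ as $X$ varies. For special abelian varieties, principal polarizations have been counted by class numbers \cite{Hay,La}. In \cite[Sec.\ 1.5]{Huy} class numbers are used to show that, for certain $d$, the number $|M_d(S)|$ is unbounded along a sequence of K3 surfaces of Picard number three.

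\subsection{}
Fix a deformation class of compact hyperk\"ahler manifolds. If its Beauville--Bogomolov form is odd, we multiply it by two, so that all lattices are even. For a projective $X$ in this class write
$$N\coloneqq\NS(X),\qquad \rho\coloneqq\mathrm{rk}\,N,\qquad \Delta\coloneqq|\det N|.$$
For a primitive $v\in N$ with $(v)^2\neq0$, define $\dv(v)>0$ by $(v.N)=\dv(v)\ZZ$. The \emph{type} of $v$ consists of $(v)^2$ and the class of $v/\dv(v)$ in $N^*/N$. Its \emph{discriminant} is
\begin{equation}\label{eqn:D}
D(v)\coloneqq|\det(v^\perp\cap N)|=|(v)^2|\cdot\Delta/\dv(v)^2.
\end{equation}
For a primitive ample class $L$, let $n(X,L)$ be the number of $\Aut(X)$-orbits that contain a primitive ample class of the same type as $L$.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is a constant $c>0$, depending only on $\eps$ and the deformation class, such that
$$c^{-1}\,D(L)^{\rho/2-1-\eps}\ \leq\ n(X,L)\ \leq\ c\,D(L)^{\rho/2-1+\eps}$$
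for all $X$ with $\rho\geq2$ and all primitive ample classes $L$ on $X$.
\end{thm}

The constant depends neither on $X$ nor on the degree, and the lower bound holds for every polarized manifold. Summing over the types gives the following sharp form of Huybrechts' theorem.

\begin{cor}\label{cor:main}
{\rm (i)} For $\rho\geq2$, the number of $\Aut(X)$-orbits of primitive ample classes of square $d$ is zero or lies between $c^{-1}(d\Delta)^{\rho/2-1-\eps}$ and $c\,(d\Delta)^{\rho/2-1+\eps}$. Here $c$ depends only on $\eps$, the deformation class, and $\gcd(d,\Delta)$.

{\rm (ii)} Fix $d$ and let $X$ vary with $M_d(X)\neq\emptyset$. Then $|M_d(X)|$ is bounded for $\rho\leq2$, and for $\rho\geq3$
$$|M_d(X)|=\Delta^{\rho/2-1+o(1)}\quad\text{as }\Delta\to\infty.$$
\end{cor}

\subsection{}
For $\rho\geq4$ one can identify the main term. Let $A(X)$ be the image of $\Aut(X)$ in $\OO(N)$, and let $\vol(X)$ be the hyperbolic volume of $\{x\in\Amp(X)\mid(x)^2=1\}/A(X)$. Set
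$$\delta_p(N,d)\coloneqq\lim_{k\to\infty}p^{-k(\rho-1)}\,\bigl|\{v\in N/p^kN\mid v\not\equiv0\ (p),\ (v)^2\equiv d\ (p^k)\}\bigr|.$$

\begin{thm}\label{thm:asym}
Let $X$ and $d$ vary such that $\rho\geq4$ and $d\Delta/\gcd(d,\Delta)^2\to\infty$. Then
$$\sum_L\frac1{|A(X)_L|}=(1+o(1))\cdot\frac{\vol(X)}{2\sqrt\Delta}\cdot d^{\rho/2-1}\prod_p\delta_p(N,d),$$
where $L$ runs through the primitive ample classes of square $d$ up to automorphisms and $A(X)_L$ is the stabilizer.
\end{thm}

\subsection{}
Lattice theory counts the polarizations on all birational models of $X$ together. The main difficulty is to show that every single model gets its share. For large $\Delta$ this holds because there is only one model. That the number of models of a fixed $X$ is finite is known from \cite{MY,AV2,AV3}.

\begin{thm}\label{thm:bir}
Fix a deformation class with $b_2\geq5$. There are constants $c$ and $\Delta_0$ such that the following holds for every projective $X$ in this class.
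\begin{enumerate}
\item[(i)] Up to isomorphism, at most $c$ hyperk\"ahler manifolds are birational to $X$.
\item[(ii)] If $\rho\geq3$ and $\Delta>\Delta_0$, then every hyperk\"ahler manifold birational to $X$ is isomorphic to $X$.
\end{enumerate}
\end{thm}

\subsection{}
Huybrechts also proves a twistor analogue of his finiteness theorem: a polarized K3 surface with complex multiplication occurs only finitely often in its twistor family \cite[Thm.\ 0.2]{Huy}. He asks whether the hypothesis of complex multiplication is needed. We show that it cannot be dropped.

\begin{thm}\label{thm:twistor}
For every sufficiently large $k$ there is a polarized K3 surface $(S,L)$ of degree $6k$ and Picard number $18$ whose twistor family $\ks\to\PP^1$ has infinitely many fibres isomorphic to $S$.
\end{thm}

\subsection{}
Section \ref{sec:lattice} uses the method of Siegel and Weil; see \cite{GHS} for related volume computations for stable orthogonal groups. The key new step is Proposition \ref{prop:trans}, which says that for large $\Delta$ every congruence subgroup permutes the chambers of the positive cone transitively. Two of its ingredients come from the finiteness theorems for reflection groups. Nikulin \cite{Nik2} bounds discriminants by means of nearby walls, and the spectral gap is used in \cite{LMR,ABSW}. For bounded $\Delta$ we use the equidistribution theorems of \cite{ELMV,EMMV}. For $\rho=3$ the lower bound rests on Siegel's estimate for $L(1,\chi)$ and is ineffective.

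\section{Class numbers and orbits in lattices}\label{sec:lattice}

All lattices in this section are even and non-degenerate. Implied constants depend only on the rank, on $\eps$, and, where it occurs, on the number $B$.

\subsection{}
For a lattice $N$ over $\ZZ$ or $\ZZ_p$, let $\tO(N)$ be the kernel of $\OO(N)\to\Aut(N^*/N)$. For $N$ over $\ZZ$ put $N_p\coloneqq N\otimes\ZZ_p$ and
$$K_N\coloneqq\prod_p\tO(N_p),\qquad\Cl(N)\coloneqq\OO(N_\QQ)\backslash\OO(N\otimes\Ad_f)/K_N.$$
For $g\in\OO(N\otimes\Ad_f)$, let $gN\subset N_\QQ$ be the lattice with completions $g_pN_p$. Its isometry class depends only on $[g]\in\Cl(N)$.

Types of primitive vectors are defined as in the introduction, also over $\ZZ_p$. They are preserved by $\tO(N)$. The next lemma is a local form of Eichler's criterion.

\begin{lem}\label{lem:Witt}
Let $N$ be a lattice over $\ZZ_p$ and let $v\in N$ be primitive with $(v)^2\ne0$. Then $\tO(N)$ acts transitively on the primitive vectors of the same type as $v$. The stabilizer of $v$ is $\tO(P)$, where $P\coloneqq v^\perp\cap N$.
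\end{lem}

\begin{proof}
The lattice $U\coloneqq\{(a,b)\in N^*\oplus N^*\mid a-b\in N\}$ with the form $(a)^2-(b)^2$ is even and unimodular. For $F\coloneqq0\oplus N$, the first projection gives $U/F\simeq N^*$. Let $v'$ have the type of $v$. Then $x\coloneqq v/\dv(v)$ and $x'\coloneqq v'/\dv(v')$ are primitive in $N^*$, have the same square, and are congruent modulo $N$. So there is an isometry between direct summands of $U$
$$F\oplus\ZZ_p(x,x)\longrightarrow F\oplus\ZZ_p(x',x)$$
which is the identity on $F$ and sends $(x,x)$ to $(x',x)$. By Witt's theorem for unimodular quadratic forms over local rings \cite[\S4]{Kneser}, valid also for $p=2$, it extends to an isometry of $U$. The extension has the form $(g,\mathrm{id})$ with $g\in\tO(N)$ and $gv=v'$.

The orthogonal projection $N^*\to P^*$ is surjective. Hence an isometry $g$ of $N\otimes\QQ_p$ fixing $v$ satisfies $(g-1)N^*=(g-1)P^*$. This module lies in $N$ if and only if it lies in $P$, which proves the second assertion.
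\end{proof}

\subsection{}
For a definite lattice $P$, let $\Cl^\sharp(P)\subset\Cl(P)$ be the image of $\Spin(P)(\Ad_f)$.

\begin{prop}\label{prop:class}
Let $P$ be a definite lattice of rank $r\geq1$, let $D\coloneqq|\det P|$, and let $B>0$.
\begin{enumerate}
\item[(i)] $|\Cl(P)|\ll D^{(r-1)/2+\eps}$.
\item[(ii)] If $r\geq2$, then $|\Cl^\sharp(P)|\gg D^{(r-1)/2-\eps}$.
\item[(iii)] If $r\geq2$, then the number of $[g]\in\Cl(P)$ for which $gP$ contains a vector $w\neq0$ with $|(w)^2|\leq B$ is $\ll D^{(r-2)/2+\eps}$.
\end{enumerate}
\end{prop}

\begin{proof}
We shall use repeatedly that a product of bounded factors, one for each prime dividing $2D$, is $\ll D^\eps$. For $r=1$ this already gives (i), so assume $r\geq2$. Let $H\coloneqq\SO(P_\QQ)$ and $K^+\coloneqq K_P\cap H(\Ad_f)$, and consider the mass
$$m(P)\coloneqq\sum_{h\in H(\QQ)\backslash H(\Ad_f)/K^+}\frac1{|H(\QQ)\cap hK^+h^{-1}|}=\frac{\vol(H(\QQ)\backslash H(\Ad))}{\vol(H(\RR)\times K^+)}.$$
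The finite groups in this sum have order bounded in terms of $r$. We first prove
\begin{equation}\label{eqn:mass}
D^{(r-1)/2-\eps}\ll m(P)\ll D^{(r-1)/2+\eps}.
\end{equation}

Let $Q$ be a Gram matrix of $P$. The elements of $\tO(P_p)$ are the matrices $1+YQ$ with $Y\in\mathrm{Mat}_r(\ZZ_p)$ and
$$F(Y)\coloneqq Y+Y^t+Y^tQY=0.$$
We regard $F$ as a polynomial map over $\ZZ$ from $\mathrm{Mat}_r$ to the free module of symmetric matrices with even diagonal. Its differential at $Y$ is the composition of $Z\mapsto(1+Y^tQ)Z$ with the surjection $Z\mapsto Z+Z^t$ onto that module. On $\kg\coloneqq F^{-1}(0)$ one has $(1+Y^tQ)(1+YQ)=1$, so the differential is surjective there. Thus $\kg$ is smooth over $\ZZ$ of relative dimension $n\coloneqq r(r-1)/2$. It is a group scheme for the law $Y+Y'+YQY'$, with inverse $Y^t$, as by flatness this can be checked over $\QQ$. Its Lie algebra is the lattice of alternating matrices.

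We compute volumes with a generator of the invariant $n$-forms on $\kg$. Then $\vol(\kg(\ZZ_p))=p^{-n}|\kg(\FF_p)|$, see \cite[Ch.\ 2]{Weil}. By B\'ezout's theorem, $\kg_{\FF_p}$ has a bounded number of components. A connected linear group of dimension $n$ over $\FF_p$ has between $(p-1)^n$ and $(p+1)^n$ points \cite[Lem.\ 3.5]{Nori}. Hence
$$1\ll\vol(K_p^+)\ll1\quad\text{for all }p.$$
For $p\nmid2D$ we have $K_p^+=\SO(P_p)$. Its volume is $1+O(p^{-2})$ if $r\geq3$, and $1-\chi(p)/p$ if $r=2$, where $\chi$ is the character of $E\coloneqq\QQ(\sqrt{-D})$.

At the real place write $Q=\pm C^tC$. Conjugation by $C$ identifies $H(\RR)$ with the standard group $\SO(r)$. On Lie algebras it is $Y\mapsto\pm CYC^t$, of determinant $\pm D^{(r-1)/2}$. So $\vol(H(\RR))=c_rD^{-(r-1)/2}$ for a constant $c_r$. The Tamagawa number of $H$ is two \cite{Weil}, and (\ref{eqn:mass}) follows for $r\geq3$. For $r=2$ the convergence factors contribute $L(1,\chi)$, and $D^{-\eps}\ll L(1,\chi)\ll D^\eps$ by Siegel's theorem.

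\smallskip
(i) For $p\nmid2D$ the group $\tO(P_p)$ contains a reflection. So $\OO(P\otimes\Ad_f)$ is a union of $\ll D^\eps$ sets $H(\Ad_f)gK_P$. Each of them contributes $\ll m(gP)$ classes, and (\ref{eqn:mass}) applies to $gP$.

\smallskip
(ii) The image $H^\sharp$ of $\Spin(P)(\Ad_f)$ in $H(\Ad_f)$ is the kernel of the spinor norm. Hence $J\coloneqq H(\QQ)H^\sharp K^+$ is a subgroup. We claim that its index is $\ll D^\eps$.

For $r\geq3$, the spinor norms of $H(\QQ)$ are the positive rationals \cite[101:8]{OM}, and those of $K_p^+$ include all units if $p\nmid2D$. So the index is at most $\prod_{p\mid2D}|\ZZ_p^*/\ZZ_p^{*2}|$. For $r=2$ we have $H(\Ad_f)=\Ad_{E,f}^*/\Ad_f^*$, and $H^\sharp$ is the group of squares. The index is then at most the product of the order of the ideal class group of $E$ modulo squares and $\prod_{p\mid 2D}|\mathcal O_{E,p}^*/\mathcal O_{E,p}^{*2}|$. By genus theory this is $\ll D^\eps$.

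Therefore $|H(\QQ)\backslash J/K^+|\gg m(P)D^{-\eps}$. This set maps to $\Cl^\sharp(P)$ with fibres of cardinality at most two. Indeed, if $h$ and $h'=\alpha hk$ lie in $H(\Ad_f)$, with $\alpha\in\OO(P_\QQ)$ and $k\in K_P$, then the double coset $H(\QQ)h'K^+$ is determined by $h$ and $\det\alpha$.

\smallskip
(iii) We may take $w$ primitive in $gP$. There are boundedly many possibilities for the type of $g^{-1}w\in P\otimes\hat\ZZ$, because its class in $P^*/P$ is killed by $(w)^2$. Fix a pair $(g_0,w_0)$ for each type that occurs, and let $(g,w)$ be another pair of that type. Multiplying $g$ on the left by an element of $\OO(P_\QQ)$, we arrange $w=w_0$. Multiplying it on the right by an element of $K_P$, we arrange $g^{-1}w_0=g_0^{-1}w_0$, by Lemma \ref{lem:Witt}. So $[g]$ lies in the image of
$$\Cl(P_0)\longrightarrow\Cl(P),\quad[h]\longmapsto[hg_0],\qquad\text{where }P_0\coloneqq w_0^\perp\cap g_0P.$$
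This map is well defined, as $K_{P_0}\subset g_0K_Pg_0^{-1}$. The lattice $P_0$ has rank $r-1$ and $|\det P_0|\leq BD$. Now apply (i).
\end{proof}

\subsection{}
Let $N$ have signature $(1,\rho-1)$ and put $\Delta\coloneqq|\det N|$. Fix a component $\kc$ of $\{x\in N_\RR\mid(x)^2>0\}$. Its stabilizers in $\OO(N)$ and $\tO(N)$ are denoted by $\OO^+(N)$ and $\tO^+(N)$. Given $B>0$, a \emph{wall} is a hyperplane $w^\perp$ with $w\in N$ and $-B\leq(w)^2<0$. A \emph{chamber} is a component of the complement of all walls in $\kc$.

For a primitive $v\in N\cap\kc$, let $\kv(v)$ be the set of primitive vectors in $N\cap\kc$ of the same type as $v$.

\begin{cor}\label{cor:orbits}
Let $D=D(v)$. For $\rho\geq2$, the number of $\tO^+(N)$-orbits in $\kv(v)$ is $\ll D^{\rho/2-1+\eps}$. For $\rho\geq3$ it is $\gg D^{\rho/2-1-\eps}$, and the number of orbits lying on walls is $\ll D^{\rho/2-3/2+\eps}$.
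\end{cor}

\begin{proof}
Let $P\coloneqq v^\perp\cap N$. By Witt's theorem over $\QQ$ and Lemma \ref{lem:Witt}, each $v'\in\kv(v)$ can be written as $v'=\alpha v=kv$ with $\alpha\in\OO(N_\QQ)$ and $k\in K_N$. The element $h\coloneqq\alpha^{-1}k$ fixes $v$. Its class in $\Cl(P)$ depends only on the orbit of $v'$, and $v'^\perp\cap N=\alpha(hP)$.

This map from orbits to $\Cl(P)$ is injective. Indeed, suppose $\alpha_1^{-1}k_1=\beta\alpha^{-1}kk_0$ with $\beta\in\OO(P_\QQ)$ and $k_0\in K_P$. Then $\alpha_1\beta\alpha^{-1}=k_1k_0^{-1}k^{-1}$ lies in $\tO(N)$ and sends $\alpha v$ to $\alpha_1v$. In particular, it preserves $\kc$.

For $\rho\geq3$ the image contains $\Cl^\sharp(P)$. Indeed, by strong approximation for $\Spin(N)$, an element $h$ coming from $\Spin(P)(\Ad_f)$ can be written as $\alpha^{-1}k$ with $k\in K_N$ and $\alpha$ coming from $\Spin(N)(\QQ)$. As $\Spin(N)(\RR)$ is connected, $\alpha v=kv$ lies in $\kc$ and hence in $\kv(v)$.

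All assertions now follow from Proposition \ref{prop:class} with $r=\rho-1$.
\end{proof}

In rank two one can do better for vectors of bounded square.

\begin{lem}\label{lem:two}
If $\rho=2$ and $k\neq0$, then $\tO(N)$ has at most $8|k|^5$ orbits of primitive vectors of square $k$.
\end{lem}

\begin{proof}
Such a vector is the first member of a basis with Gram matrix $Q=\left(\begin{smallmatrix}k&a\\a&c\end{smallmatrix}\right)$, where $0\leq a<|k|$ and $c$ is determined by $a$ and $\Delta$. So there are at most $|k|$ orbits under $\OO(N)$.

For $g\in\SO(N)$ the matrix $(g-g^{-1})Q^{-1}$ is alternating, so $g-g^{-1}=t\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)Q$ with $tk\in\ZZ$. Hence $g^2$ acts trivially on $k(N^*/N)$, a subgroup of index at most $k^2$. At most $k^4$ automorphisms of $N^*/N$ have this property. As $\SO(N)$ is the product of $\{\pm1\}$ and a cyclic group, its squares form a subgroup of index at most $8$ in $\OO(N)$. Thus $[\OO(N):\tO(N)]\leq8k^4$.
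\end{proof}

\section{Chambers in hyperbolic lattices}\label{sec:chambers}

We keep the notation and assume $\rho\geq3$. We identify subcones of $\kc$ with subsets of the hyperbolic space $\HH\coloneqq\{x\in\kc\mid(x)^2=1\}$. A subgroup of $\OO^+(N)$ is called a \emph{congruence subgroup} if it contains the image of $\Spin(N)(\QQ)\cap K$ for some compact open subgroup $K\subset\Spin(N)(\Ad_f)$.

\subsection{}
We start with lattices of large discriminant. In this case only a small part of each chamber is close to its boundary.

\begin{lem}\label{lem:collar}
Given $\rho\geq3$, $B$, and $\eta>0$, there is a number $\Delta_0$ with the following property. Assume $\Delta>\Delta_0$. Let $\Gamma\subset\OO^+(N)$ have finite index, let $\Omega\subset\HH$ be a $\Gamma$-invariant union of chambers, and let $\Omega_1\subset\Omega$ be the set of points at distance at most one from a wall. Then
$$\vol(\Gamma\backslash\Omega_1)\leq\eta\cdot\vol(\Gamma\backslash\Omega).$$
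\end{lem}

\begin{proof}
For $x\in\HH$, let $U_R(x)\subset N_\RR$ be the span of all $w\in N$ with $-B\leq(w)^2<0$ and $\dist(x,w^\perp)\leq R$. The positive definite form $\|y\|_x^2\coloneqq2(x.y)^2-(y)^2$ has determinant $\Delta$ on $N$, and
$$\|w\|_x^2=|(w)^2|\cosh(2\,\dist(x,w^\perp)).$$
So the walls are locally finite. Moreover, by Hadamard's inequality, $U_R(x)=N_\RR$ implies $\Delta\leq(B\cosh2R)^\rho$.

Choose $s>0$ with $\rho/\cosh s\leq\eta$. Put $R_k\coloneqq1+2s(k-1)$ and $\Delta_0\coloneqq(B\cosh2R_\rho)^\rho$. For $1\leq k\leq\rho-1$ let
$$E_k\coloneqq\{x\in\Omega\mid\dim U_{R_k}(x)=\dim U_{R_{k+1}}(x)=k\}.$$
These sets cover $\Omega_1$. Indeed, for $x\in\Omega_1$ we have $\dim U_{R_1}(x)\geq1$ and $\dim U_{R_\rho}(x)<\rho$. If $j$ is minimal with $\dim U_{R_j}(x)<j$, then $x\in E_{j-1}$. So it suffices to show
\begin{equation}\label{eqn:Ek}
\vol(\Gamma\backslash E_k)\cdot\cosh s\leq\vol(\Gamma\backslash\Omega).
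\end{equation}

With a subspace $0\ne U\subsetneq N_\RR$ we associate a set $Z_U$ as follows. If $U$ is negative definite, $Z_U\coloneqq\HH\cap U^\perp$. If $U$ meets $\HH$, then $Z_U\coloneqq\HH\cap U$. Otherwise the radical of $U$ is an isotropic line, and $Z_U$ is the corresponding point of $\partial\HH$. For $t\geq0$, let $\phi_U^t\colon\HH\setminus Z_U\to\HH\setminus Z_U$ move each point a distance $t$ away from $Z_U$, along the geodesic perpendicular to $Z_U$ or, in the third case, issuing from $Z_U$.

The map $\phi_U^t$ is injective, and its construction is compatible with all isometries of $\HH$. In the first two cases, its Jacobian at a point at distance $u$ from $Z_U$ is a product of $\rho-2\geq1$ factors, each equal to $\cosh(u+t)/\cosh u$ or to $\sinh(u+t)/\sinh u$. In the third case it is $e^{(\rho-2)t}$. So the Jacobian is always at least $\cosh t$.

For $x\in E_k$ write $U(x)\coloneqq U_{R_k}(x)=U_{R_{k+1}}(x)$ and set $\Phi(x)\coloneqq\phi^s_{U(x)}(x)$. Only countably many subspaces occur, so $\Phi$ is measurable and defined outside a null set. It is $\Gamma$-equivariant, and it has two further properties.

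First, $\Phi(x)$ lies in the same chamber as $x$. Suppose that $\phi^t_{U(x)}(x)$ lies on a wall $w^\perp$ for some $t\leq s$. Then $\dist(x,w^\perp)\leq s\leq R_{k+1}$, so $w\in U(x)$. The reflection in $w^\perp$ therefore preserves $U(x)$ and commutes with $\phi^t_{U(x)}$. It fixes $\phi^t_{U(x)}(x)$, so by injectivity it fixes $x$. But $x$ does not lie on a wall.

Second, $\Phi$ is injective. If $\Phi(x)=\Phi(x')$, then $\dist(x,x')\leq2s$, and hence $U_{R_k}(x')\subset U_{R_{k+1}}(x)$. Both spaces have dimension $k$, so $U(x')=U(x)$ and then $x'=x$.

Thus $\Phi$ induces an injection $\Gamma\backslash E_k\to\Gamma\backslash\Omega$, defined almost everywhere, which multiplies volumes by at least $\cosh s$. This proves (\ref{eqn:Ek}).
\end{proof}

We combine the lemma with the uniform form of property $(\tau)$, due to Selberg, Burger--Sarnak, and Clozel; see \cite[Thm.\ 4.1]{EMMV}. Applied to the groups $\Spin(N_\QQ)$, which are all isomorphic over $\RR$, it yields a constant $\lambda>0$ depending only on $\rho$ with the following property. For every $N$, every congruence subgroup $\Gamma$, and every bounded Lipschitz function $f$ on $\Gamma\backslash\HH$ with mean zero,
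\begin{equation}\label{eqn:gap}
\int|\nabla f|^2\geq\lambda\int f^2.
\end{equation}

\begin{prop}\label{prop:trans}
Given $\rho\geq3$ and $B$, there is a number $\Delta_0$ such that for $\Delta>\Delta_0$ every congruence subgroup $\Gamma\subset\OO^+(N)$ acts transitively on the set of chambers.
\end{prop}

\begin{proof}
Choose $0<\eta<1$ with $\eta/(1-\eta)<\lambda$, and take $\Delta_0$ from Lemma \ref{lem:collar}. Let $\Omega$ be the union of the chambers in one $\Gamma$-orbit. Define $f_\Omega$ on $\Gamma\backslash\HH$ to be $\min\{1,\dist(x,\text{walls})\}$ on $\Omega$ and zero elsewhere. This function is $1$-Lipschitz, and the lemma gives
$$\int|\nabla f_\Omega|^2\leq\eta\,\vol(\Gamma\backslash\Omega)\leq\frac{\eta}{1-\eta}\int f_\Omega^2.$$
Two different orbits give two such functions whose supports meet in a null set. Some non-zero linear combination of them has mean zero, which contradicts (\ref{eqn:gap}).
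\end{proof}

\subsection{}
Up to isometry, only finitely many lattices of rank $\rho$ have $\Delta\leq\Delta_0$. They can be treated one at a time, by means of two known results.

\begin{lem}[{cf.\ \cite{MY}}]\label{lem:finite}
The group $\OO^+(N)$ has only finitely many orbits of chambers.
\end{lem}

\begin{proof}
By reduction theory, $\kc$ is covered by the translates of a cone $\Pi$ spanned by finitely many vectors in $N\cap\bar\kc$. If a wall $w^\perp$ meets the interior of $\Pi$, then $a\coloneqq(w.x)>0>b\coloneqq(w.y)$ for two of these vectors $x,y$. They span a plane of signature $(1,1)$. The projection of $w$ to this plane has square
$$-\frac{a^2(y)^2+b^2(x)^2+2|ab|(x.y)}{(x.y)^2-(x)^2(y)^2}\geq(w)^2\geq-B.$$
This bounds the integers $a$ and $b$. The orthogonal complement of the plane is definite, so there are only finitely many such $w$.
\end{proof}

For a subgroup $\Gamma\subset\OO^+(N)$ of finite index, we give the orbit of $v\in N\cap\kc$ the \emph{weight} $1/|\Gamma_v|$. Weights are bounded below in terms of $\rho$. If $\Gamma$ is replaced by a subgroup of finite index, the total weight of an invariant set is multiplied by the index.

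\begin{prop}\label{prop:equi}
Fix $N$ and a congruence subgroup $\Gamma\subset\tO^+(N)$. If $\rho=3$, assume $\Gamma=\tO^+(N)$. Then the weighted sets $\Gamma\backslash\kv(v)$ become equidistributed in $\Gamma\backslash\HH$ as $(v)^2\to\infty$.
\end{prop}

\begin{proof}
This is a translation of two theorems on adelic periods. Let $G\coloneqq\SO(N_\QQ)$ if $\rho=3$ and $G\coloneqq\Spin(N_\QQ)$ if $\rho\geq4$. Let $G^0$ be the identity component of $G(\RR)$, and fix $o\in\HH$. For a primitive $u\in N\cap\kc$, let $H_u\subset G$ be its stabilizer and choose $g_u\in G^0$ with $g_uo\in\RR u$. Let $\nu_u$ be the invariant probability measure on
$$(H_u(\QQ)\backslash H_u(\Ad))\,g_u\subset G(\QQ)\backslash G(\Ad).$$
\emph{As $(u)^2\to\infty$, every weak limit of the $\nu_u$ is a $G^0$-invariant probability measure.}

For $\rho=3$, the group $G$ is a form of $\mathrm{PGL}_2$, and this is Duke's theorem in the form \cite[Thm.\ 4.6]{ELMV}. It applies to any sequence of torus orbits whose discriminants tend to infinity, and here the discriminant is comparable to $(u)^2$. For $\rho\geq4$ it is \cite[Thm.\ 1.5]{EMMV}. That theorem applies to orbits of simply connected semisimple groups that are maximal among connected subgroups, such as $\Spin(\rho-1)\subset\Spin(\rho)$, provided the volumes of the orbits tend to infinity. Here the volume is $\gg|\Cl^\sharp(u^\perp\cap N)|$, so it does by Proposition \ref{prop:class} (ii).

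Choose a compact open subgroup $K\subset G(\Ad_f)$ mapping into $K_N$, such that $\Gamma_K\coloneqq G(\QQ)\cap G^0K$ maps into $\Gamma$. It suffices to prove equidistribution for $\Gamma_K$. The set $\kv(v)$ is a disjoint union of packets $(G(\QQ)\cap G^0)u\cap Ku$, so it is enough to treat an arbitrary sequence of packets. By strong approximation, $G(\QQ)G^0K$ is an open subgroup of finite index in $G(\Ad)$. Its image in $G(\QQ)\backslash G(\Ad)$ is open and closed, and its $\nu_u$-measure is at least the reciprocal of this index. The restriction of $\nu_u$ to this set projects to a multiple of the weighted counting measure of the packet of $u$ in $\Gamma_K\backslash\HH$. The restriction of a $G^0$-invariant measure projects to a multiple of the hyperbolic volume. The assertion follows.
\end{proof}

\section{Counting polarizations and birational models}\label{sec:HK}

Let $\Lambda\simeq H^2(X,\ZZ)$ be the lattice of the fixed deformation class. Implied constants now depend only on this class and on $\eps$. Note that $\rho\geq3$ forces $b_2\geq5$.

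\subsection{}
We use three facts about hyperk\"ahler manifolds.
\begin{itemize}
\item[(H1)] The monodromy group $\Mon(X)$ has finite index in $\OO(\Lambda)$, see \cite{Verb}. The index depends only on the deformation class.
\item[(H2)] A birational map induces a Hodge isometry which is a parallel transport operator. Any such operator preserves positive cones. If it maps an ample class to an ample class, it is induced by an isomorphism. See \cite[Thm.\ 1.3 and Secs.\ 3, 4]{Mar}.
\item[(H3)] If $b_2\geq5$, there is a number $B$, depending only on the deformation class, such that $\Amp(X)$ is a component of the complement in $\kc$ of some of the hyperplanes $w^\perp$ with $w\in N$ and $-B\leq(w)^2<0$. See \cite{AV1} and \cite[Cor.\ 1.4]{AV3}.
\end{itemize}
From now on, walls and chambers refer to this $B$. So every chamber that meets $\Amp(X)$ is contained in it.

Elements of $\tO(N)$ extend to Hodge isometries of $\Lambda$ by the identity on the transcendental lattice $T\coloneqq N^\perp$. Put
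$$\Gamma_0\coloneqq\tO(N)\cap\Mon(X)\subset\tO^+(N).$$

\begin{lem}\label{lem:groups}
{\rm (i)} The index of $\Gamma_0$ in $\tO(N)$ and the order of the image of $\Aut(X)$ in $\Aut(N^*/N)$ are bounded.

{\rm (ii)} If $\rho\geq3$, then $\Gamma_0$ is a congruence subgroup.
\end{lem}

\begin{proof}
(i) The first bound is (H1). The Hodge isometries of $T$ form a discrete subgroup of a compact group. They thus form a finite subgroup of $\mathrm{GL}(T)$, whose order is bounded in terms of $b_2$. An isometry $g$ of $\Lambda$ that is trivial on $T$ satisfies $(g-1)\Lambda\subset N$. So it acts trivially on the image of $\Lambda$ in $N^*/N$, a subgroup of index at most $|\det\Lambda|$. As $N^*/N$ is generated by $\rho$ elements, at most $|\det\Lambda|^\rho$ of its automorphisms are trivial on this subgroup.

(ii) As $b_2\geq5$, the group $\Spin(\Lambda_\QQ)$ is isotropic over $\QQ$ and has real rank at least two. So its congruence kernel is central \cite{Rag}. It is then trivial, because $\Spin(\Lambda)(\RR)$ is not simply connected \cite{PR}. In other words, every arithmetic subgroup of $\Spin(\Lambda)(\QQ)$ contains a principal congruence subgroup. By (H1), this applies to the preimage of $\Mon(X)$. Now intersect with $\Spin(N)(\QQ)$ and with the preimage of $K_N$.
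\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $n'$ be the number of $\tO^+(N)$-orbits in $\kv(L)$ that contain an ample class. By (H2), ample classes in one $\Gamma_0$-orbit lie in one $\Aut(X)$-orbit, so Lemma \ref{lem:groups} (i) gives $n(X,L)\ll n'$. By the same lemma, an $\Aut(X)$-orbit meets boundedly many $\tO^+(N)$-orbits, so $n'\ll n(X,L)$. It is therefore enough to estimate $n'$.

The upper bound is contained in Corollary \ref{cor:orbits}. Since $n'\geq1$, for the lower bound we may assume that $\rho\geq3$ and that $D\coloneqq D(L)$ is large. Let $\Delta_0$ be as in Proposition \ref{prop:trans}, chosen to work for all $3\leq\rho\leq b_2-2$.

Suppose $\Delta>\Delta_0$. By Corollary \ref{cor:orbits}, there are $\gg D^{\rho/2-1-\eps}$ orbits in $\kv(L)$ that do not lie on walls. By Proposition \ref{prop:trans}, each of them meets every chamber, and so contains an ample class.

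Suppose $\Delta\leq\Delta_0$, and choose a chamber $C\subset\Amp(X)$. By Lemma \ref{lem:finite}, there are only finitely many pairs $(N,C)$ up to isometry, so we may fix one. By (\ref{eqn:D}), the square $(L)^2$ is large. The image of $C$ in $\tO^+(N)\backslash\HH$ is open and non-empty. So, by Proposition \ref{prop:equi}, the proportion of the orbits in $\kv(L)$ that meet $C$ is bounded below. Corollary \ref{cor:orbits} again gives $n'\gg D^{\rho/2-1-\eps}$.\qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $g\coloneqq\gcd(d,\Delta)$. For a primitive $v$ of square $d$, the number $\dv(v)$ divides $d$. It is also the order of $v/\dv(v)$ in $N^*/N$, so it divides $g$. Hence there are at most $g^\rho$ types of square $d$, and
\begin{equation}\label{eqn:Dbounds}
d\Delta/g^2\leq D(v)\leq d\Delta.
\end{equation}
So (i) follows from Theorem \ref{thm:main}. For (ii), write an ample class as $k$ times a primitive one and sum over the finitely many $k$ with $k^2\mid d$. For $\rho\geq3$ use (i). For $\rho=2$ use Lemmas \ref{lem:two} and \ref{lem:groups} (i) together with (H2). The case $\rho=1$ is trivial.
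\end{proof}

\subsection{Proof of Theorem \ref{thm:asym}}
Let $\Gamma_X\subset\OO^+(N)$ be the image of the group of Hodge isometries in $\Mon(X)$. It contains $\Gamma_0$. Let $V_d$ be the set of primitive vectors of square $d$ in $N\cap\kc$. For $\rho\geq4$, Siegel's weight formula states
\begin{equation}\label{eqn:Siegel}
\sum_{v\in\Gamma_X\backslash V_d}\frac1{|(\Gamma_X)_v|}=\frac{\vol(\Gamma_X\backslash\HH)}{2\sqrt\Delta}\,d^{\rho/2-1}\prod_p\delta_p(N,d).
\end{equation}
See \cite[\S4]{BR}, applied to $\Spin(N)$ acting on the quadric $(x)^2=d$ with simply connected semisimple stabilizers. The factor in front of the product is the real density. Indeed, for the Lebesgue measure that gives $N$ covolume one, the set $\Gamma_X\backslash\{x\in\kc\mid(x)^2\leq t\}$ has measure $\vol(\Gamma_X\backslash\HH)\,t^{\rho/2}/(\rho\sqrt\Delta)$, and one differentiates at $t=d$.

Let $\Omega\coloneqq\Gamma_X\cdot\Amp(X)$. By (H2), a translate $\gamma\,\Amp(X)$ with $\gamma\in\Gamma_X$ meets $\Amp(X)$ if and only if $\gamma\in A(X)$. So $\vol(X)=\vol(\Gamma_X\backslash\Omega)$, and the sum in the theorem is the total weight of $\Gamma_X\backslash(V_d\cap\Omega)$. Put
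$$\theta\coloneqq\vol(\Gamma_X\backslash\Omega)/\vol(\Gamma_X\backslash\HH).$$
By (\ref{eqn:Siegel}), we have to show that $\Omega$ carries a proportion $(1+o(1))\theta$ of the weight of $V_d$. Proportions do not change when $\Gamma_X$ is replaced by $\Gamma_0$. So it suffices to prove this uniformly for each of the $\Gamma_0$-invariant sets $\kv(v)\subset V_d$. By (\ref{eqn:Dbounds}), we have $D(v)\to\infty$.

If $\Delta>\Delta_0$, then $\Omega$ contains all chambers, by Proposition \ref{prop:trans} and Lemma \ref{lem:groups} (ii). So $\theta=1$. By Corollary \ref{cor:orbits}, the walls carry a proportion $\ll D(v)^{-1/2+\eps}$ of the weight.

If $\Delta\leq\Delta_0$, there are finitely many possibilities for $N$. For each $N$ there are finitely many possibilities for $\Gamma_0$, which has bounded index in the finitely generated group $\OO(N)$. By Lemma \ref{lem:finite}, there are then finitely many possibilities for the set of chambers contained in $\Omega$. In each case $\theta>0$, and the union of the walls is a closed null set. So the claim follows from Proposition \ref{prop:equi}.\qed

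\subsection{Proof of Theorem \ref{thm:bir}}
For each hyperk\"ahler manifold $Y$ birational to $X$, choose a birational map $f\colon Y\dashrightarrow X$. By (H3) applied to $Y$, we can choose a chamber $C_Y\subset f_*\Amp(Y)$. If $\gamma C_Y=C_{Y'}$ for some $\gamma\in\Gamma_0$, then (H2) applied to $(f'_*)^{-1}\circ\gamma\circ f_*$ shows $Y\simeq Y'$. So the number of models is at most the number of $\Gamma_0$-orbits of chambers.

For $\rho\geq3$ and $\Delta>\Delta_0$, this number is one by Proposition \ref{prop:trans} and Lemma \ref{lem:groups} (ii). This proves (ii). For $\rho\geq3$ and $\Delta\leq\Delta_0$, it is bounded by Lemmas \ref{lem:finite} and \ref{lem:groups} (i). For $\rho\leq2$, either there are no walls, or it is at most twice the number of $\Gamma_0$-orbits of walls. The latter is bounded by Lemmas \ref{lem:two} and \ref{lem:groups} (i).\qed

\section{Failure of finiteness in twistor families}\label{sec:twistor}

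Let $(S,L)$ be a polarized K3 surface, and let $W\subset T(S)_\RR$ be the plane spanned by the real and imaginary parts of its holomorphic two-form. The periods of the twistor fibres are exactly the oriented planes in $W\oplus\RR L$. So we look for infinitely many isometric embeddings of $T(S)$ into $T(S)\oplus\ZZ L$ that map $W$ into this three-space.

\subsection{}
Let $R\coloneqq\ZZ[\sqrt{-3}]\subset\CC$, and let $\ZZ[\mu]$ be defined by $\mu^2+6\mu-3=0$. Subscripts $1$ and $2$ denote its two real embeddings, with $\mu_1=2\sqrt3-3>0$ and $\mu_2=-2\sqrt3-3$.

\begin{lem}\label{lem:units}
Infinitely many units of norm one in $\ZZ[\mu]$ have the form $|z|^2+\mu|w|^2$ with $z,w\in R\setminus\{0\}$.
\end{lem}

\begin{proof}
With $\eta=a+b\mu$ associate the triple $(a,b,c)$, where $c\coloneqq a-3b$. The norm of $\eta$ is $c^2-12b^2$, and the triple of $\eta^2$ is
$$(a',b',c')=(a^2+3b^2,\ 2bc,\ c^2+12b^2).$$
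So $a'$ and $c'$ are always norms from $R$. The middle entry for $\eta^4$ is $4bcc'$. Hence, if $a,b,c$ are non-zero norms from $R$, then so are the three entries for $\eta^4$. Now iterate, starting with
$$(a,b,c)=(181,28,97)=(13^2+3\cdot2^2,\ 5^2+3\cdot1^2,\ 7^2+3\cdot4^2).$$
This is the triple of $97+56\sqrt3$, a unit of norm one and infinite order.
\end{proof}

Let $T\coloneqq R\otimes\ZZ[\mu]$, with complex conjugation acting on the first factor. For $x=s+t\mu$ with $s,t\in R$, put $x_i\coloneqq s+t\mu_i$. This identifies $T_\RR$ with $\CC^2$. We endow $T$ with the quadratic form
\begin{equation}\label{eqn:form}
(x)^2\coloneqq3\sum_{i,j=1}^2\frac{\re(x_i\bar x_j)}{\mu_i+\mu_j}=2|s+3t|^2-24|t|^2.
\end{equation}
So $T\simeq\ZZ(2)\oplus\ZZ(6)\oplus\ZZ(-24)\oplus\ZZ(-72)$ is even of signature $(2,2)$. The plane $W\coloneqq\{x_2=0\}$ is positive. Its Galois conjugate is $\{x_1=0\}$, so $W$ lies in no proper rational subspace. Let $V\coloneqq T\oplus\ZZ e$ with $(e)^2=6$.

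\begin{prop}\label{prop:emb}
There are primitive isometric embeddings $\varphi\colon T\hookrightarrow V$ with $\varphi(W)\subset W\oplus\RR e$ that give infinitely many different planes $\varphi(W)$.
\end{prop}

\begin{proof}
Let $\eta=a+b\mu$, with $a=|z|^2$ and $b=|w|^2$, be a unit as in Lemma \ref{lem:units}. Define
$$\varphi(x)\coloneqq y+(\beta_1+\beta_2)e,\qquad y\coloneqq\eta^{-1}(z^2x-\mu w^2\bar x),\qquad\beta\coloneqq\eta^{-1}\re(z\bar wx).$$
Here $y\in T$ and $\beta\in\ZZ[\mu]$, so $\varphi(x)\in V$. If $x_2=0$, then $y_2=0$. Hence $\varphi(W)\subset W\oplus\RR e$.

For $i,j\in\{1,2\}$, expanding gives
\begin{align*}
\eta_i\eta_j\,\re(y_i\bar y_j)&=(a^2+\mu_i\mu_jb^2)\,\re(x_i\bar x_j)-(\mu_i+\mu_j)\,\re(z^2\bar w^2x_ix_j),\\
2\eta_i\eta_j\,\beta_i\beta_j&=ab\,\re(x_i\bar x_j)+\re(z^2\bar w^2x_ix_j).
\end{align*}
As $\eta_i\eta_j=a^2+(\mu_i+\mu_j)ab+\mu_i\mu_jb^2$, it follows that
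$$\re(y_i\bar y_j)+2(\mu_i+\mu_j)\beta_i\beta_j=\re(x_i\bar x_j).$$
Inserting this in (\ref{eqn:form}) yields $(y)^2+6(\beta_1+\beta_2)^2=(x)^2$. So $\varphi$ is isometric.

The real linear map $x_i\mapsto y_i$ has determinant $(a-\mu_ib)/(a+\mu_ib)$. As $\eta_1\eta_2=a^2-6ab-3b^2=1$, the map $x\mapsto y$ has determinant $a^2+6ab-3b^2=1+12ab$. So $\varphi$ is injective modulo $2$ and modulo $3$. The index of $\varphi(T)$ in its saturation divides $\det T=2^83^4$, and is therefore one.

Finally, the cosine of the angle between $W$ and $\varphi(W)$ is $|a-\mu_1b|/(a+\mu_1b)$. Different units $\eta$ have different ratios $a/b$, so this cosine takes infinitely many values.
\end{proof}

\subsection{Proof of Theorem \ref{thm:twistor}}
The even lattice $V(k)$ has signature $(3,2)$, so it embeds primitively into the K3 lattice $\Lambda$, see \cite[Cor.\ 1.12.3]{Nik}. Its orthogonal complement $P$ is negative definite of rank $17$, with $|\det P|=k^5|\det V|$. For large $k$, Proposition \ref{prop:class} (ii) and (iii) provide an element $g\in\OO(P\otimes\Ad_f)$ such that $gP$ has no $(-2)$-vectors. Extend $g$ by the identity on $V(k)$. Then $g\Lambda$ is again even and unimodular of signature $(3,19)$, and it contains $V(k)$ primitively with complement $gP$. So we may assume that $P$ itself has no $(-2)$-vectors.

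Orient $W$. By the surjectivity of the period map, it is the period of a K3 surface $S$. We have $T(S)=T(k)$, so $\rho(S)=18$. As $e^\perp\cap\NS(S)=P$ has no $(-2)$-vectors, we may change the marking by a sign and an element of the Weyl group so that $L\coloneqq e$ is ample, cf.\ \cite[Ch.\ 8]{HuyK3}. Its square is $6k$.

For $\varphi$ as in Proposition \ref{prop:emb}, the oriented plane $\varphi(W)$ is the period of a twistor fibre $\ks_t$, and infinitely many $t$ arise in this way. As $\varphi$ is primitive, it is a Hodge isometry $T(S)\simeq T(\ks_t)$. The primitive embedding of $T(k)$ into $\Lambda$ is unique up to $\OO(\Lambda)$, see \cite[Thm.\ 1.14.4]{Nik}. So $\varphi$ extends to a Hodge isometry $H^2(S,\ZZ)\simeq H^2(\ks_t,\ZZ)$, and $\ks_t\simeq S$ by the global Torelli theorem.\qed

\begin{remark}
The period $\sigma$ of $S$ is defined over the CM field $\QQ(\sqrt3,\sqrt{-3})$. So it is not enough for finiteness that the period field be contained in a CM field, contrary to \cite[Lem.\ 2.5]{Huy}. The proof of that lemma uses that all Galois conjugates of $(\sigma.\bar\sigma)$ are positive, which fails here.

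The statement of \cite[Thm.\ 0.2]{Huy} is not affected. If $T(S)$ has rank two, it is definite and finiteness is clear. If $S$ has complex multiplication and $T(S)$ has larger rank, then $W$ has a Galois conjugate $W'$ orthogonal to $W$, namely another eigenspace of the maximal totally real subfield. Let $\varphi=\psi+\beta\cdot L\colon T(S)\to(T(S)\oplus\ZZ L)_\QQ$ be isometric with $\psi(W)\subset W$. Then also $\psi(W')\subset W'$, so $\beta(x)\beta(x')=0$ for all $x\in W$ and $x'\in W'$. The rational linear form $\beta$ thus vanishes on $W$ or on $W'$, and hence everywhere. So $\varphi(W)=W$, and only $S$ and its complex conjugate occur.
\end{remark}

\end{document}
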